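\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{$L^2$-transference for pseudo differential operators on Riemannian symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $L^2$ estimates for pseudo differential operators on a symmetric space of noncompact type, of any rank $r$, can be transferred from $\R^r$. The symbol is only assumed to be bounded and measurable, and it may be vector valued. The transference costs a fixed number of derivatives, and some loss is necessary when $r\geq2$. We also prove a converse. In particular, at bounded frequencies a maximal multiplier operator is $L^2$-bounded on the symmetric space if and only if its Euclidean counterpart is. The main tool is a Fourier inversion formula whose integrand vanishes outside the open Bruhat cell.
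\end{abstract}
\maketitle

\section{\textbf{Introduction}}

A bounded function $\tau$ on $\R^r\times\R^r$ defines the pseudo differential operator
\[
\tau(t,D)u(t)=\int_{\R^r}\tau(t,\lambda)\,\widehat u(\lambda)\,e^{i\lambda\cdot t}\,d\lambda,\qquad \widehat u\in L^1\cap L^2,
\]
where $\widehat u$ is normalized so that $\tau=1$ gives the identity. When $\tau$ does not depend on $t$, the Plancherel theorem shows that this operator is bounded on $L^2$. In general the question of $L^2$-boundedness is much deeper. It contains the theorem of Calder\'on and Vaillancourt \cite{CV} on smooth symbols. It also contains every $L^2$ maximal inequality for Fourier multipliers. For example, the Carleson--Hunt inequality is the case where $r=1$ and $\tau$ is the indicator function of $\{|\lambda|\le R(t)\}$, with $R$ measurable.

Let $G$ be a noncompact connected semisimple Lie group with finite center, $K$ a maximal compact subgroup, and $\X=G/K$. We write $d$ for the dimension of $\X$ and $r=\dim\fa$ for its rank. The remaining notation is recalled in Section \ref{sec:prelim}. By a \emph{symbol} we mean a bounded Borel function $\sigma$ on $\X\times\fa^*$, Weyl group invariant in the second variable, with values in a separable Banach space $E$. The associated operator is
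\begin{equation}\label{eq:psi}
\Psi_\sigma f(x)=\int_{\fa^*}\int_K\sigma(x,\lambda)\,\wt f(\lambda,k)\,e^{-(i\lambda+\rho)H(x^{-1}k)}\,|c(\lambda)|^{-2}\,dk\,d\lambda .
\end{equation}
Here $f$ is scalar valued and $\wt f$ is its Helgason Fourier transform. If $\sigma(x,\lambda)=m(\lambda)$, we get the multiplier operator $T_m$.

The $L^p$ theory of $T_m$ was developed by Clerc and Stein \cite{CS}, Stanton and Tomas \cite{ST}, Anker \cite{An} and Ionescu \cite{Io}, among others. More recent work includes \cite{MW,Wr,Ha}. For symbols that depend on $x$, the following is known.

\begin{theorem}[Pusti and Rana \cite{PR}]
Let $r=1$ and let $\sigma$ be a smooth scalar symbol.
\begin{enumerate}
\item Let $1<p<\infty$, $p\ne2$. Assume that $\sigma(x,\cdot)$ is holomorphic for $|\Im\lambda|<|2/p-1|\rho$, and that on the closed strip $|\partial_t^\beta\partial_\lambda^\alpha\sigma(xa_t,\lambda)|\le C(1+|\lambda|)^{-\alpha}$ for $\alpha\le[\frac{d+1}2]+1$ and $\beta\le2$. Then $\Psi_\sigma$ is bounded on $L^p(\X)$.
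\item Assume that $\sigma$ is $K$-biinvariant in $x$ and that $|\partial_t^\beta\partial_\lambda^\alpha\sigma(a_t,\lambda)|\le C(1+|\lambda|)^{-\alpha-d-1}$ for real $\lambda$ and $\alpha,\beta\le2$. Then, on $K$-biinvariant functions, $\Psi_\sigma$ maps $L^2\cap L^p$ to $L^2$ for $1\le p<2$.
\end{enumerate}
\end{theorem}

Pusti and Rana pose the problem of finding the exact counterpart of the Euclidean $L^2$ theorem. The exponent $2$ is exceptional for the following reason. The transference method of \cite{Io}, which also underlies \cite{MW,Wr,PR} and the work \cite{CMW} on trees, integrates Euclidean estimates against $e^{-(2/p)\rho(H(\ol n))}\,d\ol n$. This measure is finite for $p<2$ and infinite for $p=2$. The results known to us at $p=2$ rely either on smoothness in $\lambda$ (see \cite{LM,RR} for trees) or on $K$-biinvariance, as in the rank one Carleson theorem of Meaney and Prestini \cite{MP}.

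We ask a broader question: does the Euclidean $L^2$ theory as a whole, including its results on rough symbols, carry over to $\X$? Our main theorem says that it does, in every rank, at the cost of a fixed number of derivatives.

For $\ol n,\ol v\in\ol N$, the points $\ol na_t\ol vK$, $t\in\fa$, stay at a bounded distance from the flat $\ol nAK$. Restricting $\sigma$ to them gives a Euclidean symbol. We put
\[
\sigma_{\ol n,\ol v}(t,\lambda)=\sigma(\ol na_t\ol vK,\lambda),\qquad
[\sigma]=\sup_{\ol n,\ol v\in\ol N}\|\sigma_{\ol n,\ol v}(t,D)\|_{L^2(\fa)\to L^2(\fa;E)} .
\]
We call $\sigma$ \emph{horospherical} if $\sigma(\ol na_tK,\lambda)=\tau(t,\lambda)$ for some $\tau$. In that case $[\sigma]=\|\tau(t,D)\|$. Every multiplier is horospherical. Finally, let
\[
s_0=\sum_{\alpha\in\Sigma_0^+}\max\Big\{1,\frac{m_\alpha+m_{2\alpha}}2\Big\}\le d-r .
\]

\begin{theorem}\label{thm:main}
Let $\X$ have arbitrary rank. There is a constant $C$, depending only on $\X$, such that the following hold for every $E$ and every $E$-valued symbol $\sigma$.
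\begin{enumerate}
\item $\|\Psi_\sigma f\|_{L^2(\X;E)}\le C\,[\sigma]\,\|f\|_{H^{s_0}(\X)}$ for all $f\in H^\infty(\X)$.
\item If $\sigma$ is horospherical, then $[\sigma]\le C\,\|\Psi_\sigma\|_{L^2(\X)\to L^2(\X;E)}$.
\end{enumerate}
\end{theorem}

No derivatives are lost if the symbol is regular for large $\lambda$, however singular it may be elsewhere.

\begin{theorem}\label{thm:zero}
Let $\sigma$ be a scalar symbol which, for $|\lambda|>R_0$, is smooth and satisfies
\begin{equation}\label{eq:CV}
|\nabla_x^j\partial_\lambda^\beta\sigma(x,\lambda)|\le C,\qquad j\le[d/2]+1,\quad|\beta|\le r+1 .
\end{equation}
If $[\sigma\one_{\{|\lambda|\le R_0+1\}}]<\infty$, then $\Psi_\sigma$ is bounded on $L^2(\X)$. For horospherical $\sigma$ this condition is also necessary. If $\sigma$ is smooth and satisfies \eqref{eq:CV} for all $\lambda$, then $\Psi_\sigma$ is bounded on $L^2(\X)$ with no further condition.
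\end{theorem}

The last assertion gives the $L^2$ theorem asked for in \cite{PR}, in all ranks and without holomorphy, decay or $K$-invariance. It is the elementary part of this paper. The strength of Theorem \ref{thm:main} lies in rough symbols, where it yields the following characterization.

\begin{theorem}\label{thm:max}
Let $\mathcal M$ be a countable family of bounded $W$-invariant Borel functions on $\fa^*$ vanishing for $|\lambda|>R_0$. Let $A_\X$ be the norm of $f\mapsto\sup_{m\in\mathcal M}|T_mf|$ on $L^2(\X)$, and let $A_\fa$ be the norm of $u\mapsto\sup_{m\in\mathcal M}|m(D)u|$ on $L^2(\fa)$. Then
\[
C^{-1}A_\fa\le A_\X\le C(1+R_0)^{s_0}A_\fa .
\]
\end{theorem}

For a $W$-invariant convex polytope $Q\subset\fa^*$ with $0$ in its interior, put $S_R^Q=T_{\one_{RQ}}$. Let $\|\cdot\|_{V^q}$ denote the sum of the supremum norm and the $q$-variation.

\begin{corollary}\label{cor:var}
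\begin{enumerate}
\item In every rank, for $2<q<\infty$,
\[
\big\|\,\|R\mapsto S_R^Qf(x)\|_{V^q}\big\|_{L^2(\X)}\le C_{q,Q}\|f\|_{H^{s_0}(\X)} .
\]
\item Let $r=1$ and $1\le p<2$. If a scalar symbol vanishes for large $|\lambda|$ and satisfies $\sup_x\|\sigma(x,\cdot)\|_{V^p}<\infty$, then $\Psi_\sigma$ is bounded on $L^2(\X)$. This is false for $p=2$.
\end{enumerate}
\end{corollary}

On $\R^r$ the polyhedral maximal operator is bounded on $L^2$, by Fefferman's argument \cite{Fe}. The next result therefore shows that $s_0$ cannot be replaced by $0$ in Theorem \ref{thm:main} when $r\geq 2$.

\begin{proposition}\label{prop:loss}
Let $r\ge2$ and $Q=\{\lambda:\max_{w\in W}\langle w\lambda,\rho\rangle\le1\}$. Then $f\mapsto\sup_{R>0}|S^Q_Rf|$ is not bounded on $L^2(\X)$.
\end{proposition}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm:max} is not a consequence of the spectral theorem. By Menshov's example, maximal partial sums are unbounded for general spectral resolutions.
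\item Taking balls in Theorem \ref{thm:max} and using Euclidean dilations, we see that the operator $\sup_{R\le1}|T_{\one_{\{|\lambda|\le R\}}}f|$ is bounded on $L^2(\X)$ exactly when the spherical Carleson operator is bounded on $L^2(\R^r)$. This is true for $r=1$ and is an open problem for $r\ge2$.
\item The divergence at $p=2$ comes from the complement of the open Bruhat cell in $K/M$. The inversion formula counts each representation $|W|$ times, so its integrand is not unique. We use this freedom, one cell at a time, to make the integrand vanish on that complement (Theorem \ref{thm:inv}). The idea was suggested by Macdonald's formula for $p$-adic spherical functions, in the treatment of Casselman \cite{Ca}.
\end{enumerate}
\end{remark}

Section \ref{sec:prelim} collects the background, and Section \ref{sec:inv} contains the inversion formula. Theorems \ref{thm:main} and \ref{thm:zero} are proved in Sections \ref{sec:global} and \ref{sec:high}. Section \ref{sec:max} treats maximal operators. The Appendix states two facts from semialgebraic geometry.

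\section{\textbf{Preliminaries}}\label{sec:prelim}

General references for this section are \cite{H1,H2} and \cite[Chapter VII]{Kn}. Let $\fg=\mathfrak k+\fp$ be the Cartan decomposition and let $\fa\subset\fp$ be maximal abelian. The Killing form gives inner products $\langle\cdot,\cdot\rangle$ on $\fp$ and $\fa^*$. Let $\Sigma_0^+$ be the set of indivisible positive roots, $m_\alpha$ the multiplicities, $d_\alpha=m_\alpha+m_{2\alpha}$, and $\rho$ the half sum of the positive roots counted with multiplicity. Let $W$ be the Weyl group and $M$ the centralizer of $\fa$ in $K$. We write $a_t=\exp t$ for $t\in\fa$, and
\[
g=k(g)\,a_{H(g)}\,n,\qquad n\in N,
\]
for the Iwasawa decomposition. Let $\ol N$ be the group opposite to $N$. Functions on $\X$ are regarded as right $K$-invariant functions on $G$. With $dk$ of mass one and suitable normalizations,
\begin{align}
\int_\X f(x)\,dx&=\int_{\ol N}\int_\fa f(\ol na_t)\,e^{2\rho(t)}\,dt\,d\ol n,\label{eq:NA}\\
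\int_KF(kM)\,dk&=\int_{\ol N}F(k(\ol n)M)\,e^{-2\rho(H(\ol n))}\,d\ol n .\label{eq:KN}
\end{align}
By the Gindikin--Karpelevich formula \cite[Chapter IV, \S6]{H1},
\begin{equation}\label{eq:GK}
\int_{\ol N}e^{-(1+\epsilon)\rho(H(\ol n))}\,d\ol n<\infty\qquad\text{for every }\epsilon>0 .
\end{equation}
The same formula and Stirling's formula give, for real $\lambda$,
\begin{equation}\label{eq:c}
|c(\lambda)|^{-2}\le C\prod_{\alpha\in\Sigma_0^+}\langle\lambda,\alpha\rangle^2\,(1+|\langle\lambda,\alpha\rangle|)^{d_\alpha-2}\le C(1+|\lambda|)^{d-r}.
\end{equation}

\subsection{Bruhat cells}
Let $\alpha$ be a simple root, $s_\alpha$ its reflection, and $H_\alpha\in\fa$ the unit vector orthogonal to $\ker\alpha$ with $\alpha(H_\alpha)>0$. The root spaces of $\pm\alpha$ generate a semisimple subalgebra $\fg^\alpha$ of real rank one. Let $G^\alpha$ be its analytic subgroup and $K^\alpha=K\cap G^\alpha$. The Iwasawa decomposition of $G$ restricts to that of $G^\alpha$. Since $\alpha$ is simple, the half sum of positive roots of $G^\alpha$ is the restriction of $\rho$ to $\R H_\alpha$.

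Put $K_\alpha=K^\alpha M$. Then $P=MAN$ and $P_\alpha=K_\alpha AN$ are parabolic subgroups, and we have the projection
\[
p_\alpha:K/M=G/P\longrightarrow G/P_\alpha=K/K_\alpha .
\]
The space $K/M$ is the disjoint union of the cells $C_w=\ol NwP/P$, $w\in W$. The open cell is $C_e=\{k(\ol n)M:\ol n\in\ol N\}$. The set $\ol{C_w}\setminus C_w$ is a union of cells of smaller dimension than $C_w$.

If $w\ne e$, there is a simple root $\alpha$ with $w\alpha<0$. For such a root,
\begin{equation}\label{eq:bruhat}
p_\alpha^{-1}(p_\alpha C_w)=C_w\cup C_{ws_\alpha},\qquad\dim C_{ws_\alpha}=\dim C_w+d_\alpha,\qquad p_\alpha|_{C_w}\text{ is injective}.
\end{equation}
The last statement holds because $-w\alpha>0$, so that $wP$ and $wP_\alpha$ have the same stabilizer in $\ol N$.

\subsection{Fourier transform}
For $f\in C_c^\infty(\X)$ we define the Helgason transform on all of $G$ by
\[
\wt f(\lambda,g)=\int_\X f(y)\,e^{(i\lambda-\rho)H(y^{-1}g)}\,dy,\qquad\lambda\in\fa^*,\ g\in G .
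\]
It decreases rapidly in $\lambda$, locally uniformly in $g$. The function $F=\wt f(\lambda,\cdot)$ satisfies
\begin{equation}\label{eq:hom}
F(gma_tn)=e^{(i\lambda-\rho)(t)}F(g),\qquad m\in M,\ t\in\fa,\ n\in N .
\end{equation}
For any continuous $F$ with this property, the substitution $k\mapsto k(gk)$ and \eqref{eq:KN} give, respectively,
\begin{equation}\label{eq:change}
\int_KF(gk)\,dk=\int_KF(k)\,e^{-(i\lambda+\rho)H(g^{-1}k)}\,dk,\qquad\int_{\ol N}|F|^2\,d\ol n=\int_K|F|^2\,dk .
\end{equation}

We normalize $d\lambda$ so that $\Psi_1$ is the identity. The Plancherel theorem \cite[Chapter III, \S1]{H2} then reads
\[
\|f\|_2^2=\int_{\fa^*}\|\wt f(\lambda,\cdot)\|_{L^2(K)}^2\,|c(\lambda)|^{-2}\,d\lambda ,
\]
and the integrand is $W$-invariant. For each open Weyl chamber $\Gamma\subset\fa^*$, the transform maps $L^2(\X)$ onto $L^2(\Gamma\times K/M,|c(\lambda)|^{-2}d\lambda\,dk)$. This is usually stated for the positive chamber. The other cases follow from the unitary equivalence of the principal series with parameters $\lambda$ and $w\lambda$.

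The Sobolev norm of $H^s(\X)$ is obtained by inserting $(1+|\lambda|^2)^s$ in the Plancherel integral, and $H^\infty=\bigcap_sH^s$. For $f\in H^\infty$ the integral \eqref{eq:psi} converges absolutely, and Cauchy--Schwarz gives $\|\Psi_\sigma f(x)\|_E\le C\|\sigma\|_\infty\|f\|_{H^d}$. Since $C_c^\infty(\X)$ is dense in $H^d$, Fatou's lemma shows that our norm estimates need only be checked for $f\in C_c^\infty(\X)$.

\subsection{Spherical function}
The spherical function $\phi_\lambda(g)=\int_Ke^{(i\lambda-\rho)H(gk)}\,dk$ is $W$-invariant in $\lambda$. By its definition and \eqref{eq:change},
\begin{equation}\label{eq:psi2}
f*\phi_\lambda(g)=\int_K\wt f(\lambda,gk)\,dk,\qquad
\Psi_\sigma f(g)=\int_{\fa^*}\sigma(g,\lambda)\,f*\phi_\lambda(g)\,|c(\lambda)|^{-2}\,d\lambda .
\end{equation}

Fix $t_0$ in the open positive chamber of $\fa$. As $L\to\infty$,
\begin{equation}\label{eq:asymp}
e^{L\rho(t_0)}\phi_\lambda(ga_{Lt_0})=\sum_{w\in W}c(w\lambda)\,e^{iL\,w\lambda(t_0)}\,e^{(iw\lambda-\rho)H(g)}+o(1),
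\end{equation}
locally uniformly in $g\in G$ and in regular $\lambda\in\fa^*$. Indeed, write
\[
ga_{Lt_0}=k(g)\,a_{H(g)+Lt_0}\,(a_{-Lt_0}na_{Lt_0}).
\]
The last factor tends to $e$, so the Cartan projection of $ga_{Lt_0}$ is $Lt_0+H(g)+o(1)$. Now \eqref{eq:asymp} follows from Harish-Chandra's expansion \cite[Chapter IV, \S5]{H1}.

\section{\textbf{Integral realization of $\Psi$DO on the open Bruhat cell}}\label{sec:inv}

Let $\varpi(\lambda)=\prod_{\alpha\in\Sigma_0^+}\langle\lambda,\alpha\rangle$. This polynomial changes sign under each reflection in $W$.

\begin{theorem}\label{thm:inv}
There are finitely many polynomials $q_j$ on $\fa^*$ of degree at most $|\Sigma_0^+|$, and continuous functions $\chi_j$ on $K/M$ vanishing outside $C_e$, such that
\begin{equation}\label{eq:int}
\int_{\ol N}|\chi_j(k(\ol v))|\,e^{-\rho(H(\ol v))}\,d\ol v<\infty
\end{equation}
and, for all $f\in C_c^\infty(\X)$, $g\in G$ and regular $\lambda\in\fa^*$,
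\begin{equation}\label{eq:inv}
f*\phi_\lambda(g)=\frac1{|W|}\sum_{w\in W}\sum_j\frac{q_j(w\lambda)}{\varpi(w\lambda)}\int_K\wt f(w\lambda,gk)\,\chi_j(k)\,dk .
\end{equation}
\end{theorem}

The next lemma supplies the terms that may be subtracted from the usual integrand. Its proof is given at the end of the section. For a simple root $\alpha$ put $\ell_\alpha(\lambda)=(i\lambda+\rho)(H_\alpha)$, and extend $\langle\cdot,\cdot\rangle$ bilinearly to $\fp_\C$.

\begin{lemma}\label{lem:sym}
Let $\alpha$ be simple, and let $u:K/K_\alpha\to\C$ and $Y:K/K_\alpha\to\fp_\C$ be continuous. For $f\in C_c^\infty(\X)$ and $g\in G$, both
\[
\int_K\wt f(\lambda,gk)\,u(k)\,dk\qquad\text{and}\qquad\ell_\alpha(\lambda)\int_K\wt f(\lambda,gk)\,\langle Y(k),\Ad(k)H_\alpha\rangle\,dk
\]
are unchanged when $\lambda$ is replaced by $s_\alpha\lambda$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:inv} assuming Lemma \ref{lem:sym}}]
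Let $\mathcal V$ be the space of finite sums $v(\lambda,k)=\sum_jq_j(\lambda)\chi_j(k)$, where $\deg q_j\le|\Sigma_0^+|$ and the $\chi_j$ are continuous semialgebraic functions on $K/M$ (see the Appendix). We always take the $q_j$ linearly independent. Then $v$ vanishes on a subset of $K/M$, for all $\lambda$, exactly when every $\chi_j$ does. Define
\[
\mathcal L(v)=\frac1{|W|}\sum_{w\in W}\frac1{\varpi(w\lambda)}\int_K\wt f(w\lambda,gk)\,v(w\lambda,k)\,dk ,
\]
regarded as a function of $f$, $g$ and regular $\lambda$. By \eqref{eq:psi2}, $\mathcal L(\varpi)=f*\phi_\lambda(g)$. We shall modify $\varpi$, without changing $\mathcal L$, until it vanishes outside $C_e$.

\smallskip
\textbf{Step I: Removal of one cell.}
List the cells other than $C_e$ in order of increasing dimension. Let $C_w$ be one of them, and let $Z$ be the union of its predecessors, possibly empty. Then $Z'=Z\cup C_w$ is compact and semialgebraic. Suppose that $v=\sum q_j\chi_j\in\mathcal V$ vanishes on $Z$. We construct $v^\sharp\in\mathcal V$ with
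\begin{equation}\label{eq:sharp}
v^\sharp=v\ \text{ on }Z',\qquad\mathcal L(v^\sharp)=0 .
\end{equation}

Choose a simple root $\alpha$ with $w\alpha<0$. By \eqref{eq:bruhat}, the cell $C_{ws_\alpha}$ is not a predecessor of $C_w$. Hence $p_\alpha(Z)$ and $p_\alpha(C_w)$ are disjoint, and each fibre of $p_\alpha|_{Z'}$ is either a subset of $Z$ or a single point of $C_w$. Since $\chi_j=0$ on $Z$, the two functions
\[
kM\mapsto\chi_j(k),\qquad kM\mapsto\chi_j(k)\Ad(k)H_\alpha
\]
are constant on these fibres. They therefore descend to $p_\alpha(Z')$. The descended functions have compact semialgebraic graphs, so they are continuous and semialgebraic. By Theorem \ref{thm:sa}(1), they extend to continuous semialgebraic functions $u_j$ and $Y_j$ on $K/K_\alpha$. As $|H_\alpha|=1$,
\begin{equation}\label{eq:match}
u_j(k)=\langle Y_j(k),\Ad(k)H_\alpha\rangle=\chi_j(k),\qquad kM\in Z' .
\end{equation}

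Split $q_j$ into its even and odd parts under $s_\alpha$. The odd part is divisible by $\lambda(H_\alpha)=-i(\ell_\alpha(\lambda)-\rho(H_\alpha))$. Thus
\[
q_j=q_j'+\ell_\alpha q_j'',
\]
where $q_j'$ and $q_j''$ are $s_\alpha$-invariant, $\deg q_j'\le\deg q_j$ and $\deg q_j''<\deg q_j$. Put
\[
v^\sharp(\lambda,k)=\sum_j\Big(q_j'(\lambda)\,u_j(k)+q_j''(\lambda)\,\ell_\alpha(\lambda)\,\langle Y_j(k),\Ad(k)H_\alpha\rangle\Big).
\]
Then $v^\sharp\in\mathcal V$, and $v^\sharp=v$ on $Z'$ by \eqref{eq:match}. By Lemma \ref{lem:sym}, the function $\mu\mapsto\int_K\wt f(\mu,gk)v^\sharp(\mu,k)\,dk$ is $s_\alpha$-invariant. Since $\varpi(s_\alpha\mu)=-\varpi(\mu)$, the terms of $\mathcal L(v^\sharp)$ indexed by $w'$ and $s_\alpha w'$ cancel for every $w'\in W$. This proves \eqref{eq:sharp}.

Start from $v=\varpi$, and replace $v$ by $v-v^\sharp$ for each cell in turn. The construction does not depend on $f$, $g$ or $\lambda$. It ends with an element $\sum q_j\chi_j$ of $\mathcal V$ which vanishes outside $C_e$ and satisfies \eqref{eq:inv}.

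\smallskip
\textbf{Step II: Integrability.}
Give $\fg$ and its exterior powers the $K$-invariant inner product defined by the Killing form and the Cartan involution. Let $\omega$ be a unit vector in the top exterior power of the Lie algebra of $N$. Put
\[
\delta(kM)=|\langle\Ad(k)\omega,\omega\rangle| .
\]
This is a continuous semialgebraic function on $K/M$. For $\ol v\in\ol N$, the vector $\Ad(\ol v)\omega$ is the sum of $\omega$ and vectors of lower weight. It also equals $e^{2\rho(H(\ol v))}\Ad(k(\ol v))\omega$. Therefore
\[
\delta(k(\ol v))=e^{-2\rho(H(\ol v))}.
\]
In particular $\delta$ has no zero in $C_e$, so each $\chi_j$ vanishes wherever $\delta$ does. Theorem \ref{thm:sa}(2) gives $|\chi_j|\le C\delta^\epsilon$ for some $\epsilon>0$. Now \eqref{eq:int} follows from \eqref{eq:GK}.
\end{proof}

\begin{remark}
In rank one a single step is needed. Identify $\lambda$ and $\rho$ with their values on $H_\alpha$, and put $\cos\theta(k)=\langle H_\alpha,\Ad(k)H_\alpha\rangle$. With constant $u_j$ and $Y_j$, the construction gives
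\[
f(g)=\int_\R\int_K\frac{\lambda-i\rho}{\lambda}\,(1+\cos\theta(k))\,\wt f(\lambda,gk)\,|c(\lambda)|^{-2}\,dk\,d\lambda .
\]
The pole at $\lambda=0$ is exactly what the zero of $|c(\lambda)|^{-1}$ can absorb. In any rank the same is true of the denominator $\varpi$, by \eqref{eq:c}.
\end{remark}

\subsection{Proof of Lemma \ref{lem:sym}}
Let $N'$ be the unipotent radical of $P_\alpha$. Any $y\in G$ can be written as $y=ka_zhn'$, with $k\in K$, $z\in\ker\alpha$, $h\in G^\alpha$ and $n'\in N'$. The group $G^\alpha$ centralizes $a_z$ and normalizes $N'$. So $H(yl)=z+H(hl)$ for $l\in K^\alpha$, and
\[
\int_{K^\alpha}e^{(i\lambda-\rho)H(yl)}\,dl=e^{(i\lambda-\rho)(z)}\int_{K^\alpha}e^{(i\lambda-\rho)H(hl)}\,dl .
\]
The last integral is a spherical function of $G^\alpha$, and is even in $\lambda(H_\alpha)$. Hence the left side is $s_\alpha$-invariant in $\lambda$. Integrating against $f$, we find that
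\[
I(\lambda,g)=\int_{K^\alpha}\wt f(\lambda,gl)\,dl\qquad\text{satisfies}\qquad I(s_\alpha\lambda,g)=I(\lambda,g)\quad(g\in G).
\]

Let $Y\in\fp\cap\fg^\alpha$. Formula \eqref{eq:change} for the group $G^\alpha$ gives
\[
I(\lambda,g\exp\epsilon Y)=\int_{K^\alpha}\wt f(\lambda,gl)\,e^{-(i\lambda+\rho)H(\exp(-\epsilon Y)l)}\,dl .
\]
On $\fp$, the differential of $H$ at $e$ is the orthogonal projection onto $\fa$. Hence
\[
H(\exp(-\epsilon Y)l)=-\epsilon\,\langle Y,\Ad(l)H_\alpha\rangle H_\alpha+O(\epsilon^2).
\]
Differentiating at $\epsilon=0$, we conclude that
\[
I'(\lambda,g,Y)=\ell_\alpha(\lambda)\int_{K^\alpha}\wt f(\lambda,gl)\,\langle Y,\Ad(l)H_\alpha\rangle\,dl
\]
is $s_\alpha$-invariant in $\lambda$. This remains true for all $Y\in\fp_\C$, because $\Ad(l)H_\alpha\in\fp\cap\fg^\alpha$.

Finally, replace $k$ by $kl$ in the two integrals of the lemma, and average over $l\in K^\alpha$. The two expressions become
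\[
\int_KI(\lambda,gk)\,u(k)\,dk\qquad\text{and}\qquad\int_KI'\big(\lambda,gk,\Ad(k^{-1})Y(k)\big)\,dk ,
\]
and both are $s_\alpha$-invariant. \qed

\section{\textbf{Global analysis of $\Psi_\sigma$}}\label{sec:global}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}(1)}]
Let $f\in C_c^\infty(\X)$ and put $b_j=q_j\varpi^{-1}|c|^{-2}$. By \eqref{eq:c},
\[
|b_j(\lambda)|^2\le C(1+|\lambda|)^{2s_0}|c(\lambda)|^{-2}.
\]
Define functions on $\ol N\times\fa$ by
\[
U_j(\ol m,t)=\int_{\fa^*}b_j(\lambda)\,\wt f(\lambda,\ol m)\,e^{i\lambda(t)}\,d\lambda .
\]
The Euclidean Plancherel theorem and \eqref{eq:change} give
\begin{equation}\label{eq:U}
\|U_j\|^2_{L^2(\ol N\times\fa)}=C\int_{\fa^*}|b_j(\lambda)|^2\,\|\wt f(\lambda,\cdot)\|^2_{L^2(K)}\,d\lambda\le C\|f\|^2_{H^{s_0}} .
\end{equation}

Insert \eqref{eq:inv} in \eqref{eq:psi2}. Since $\sigma$ and $|c|$ are $W$-invariant, we get the absolutely convergent representation
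\[
\Psi_\sigma f(g)=\sum_j\int_K\chi_j(k)\int_{\fa^*}\sigma(g,\lambda)\,b_j(\lambda)\,\wt f(\lambda,gk)\,d\lambda\,dk .
\]
Take $g=\ol na_t$, and use \eqref{eq:KN} with $k=k(\ol v)$. Put $\ol m=\ol n\,a_t\ol va_{-t}\in\ol N$, so that $g=\ol ma_t\ol v^{-1}$. By \eqref{eq:hom},
\[
\wt f(\lambda,gk(\ol v))\,e^{-2\rho(H(\ol v))}=e^{-\rho(t)}\,e^{-\rho(H(\ol v))}\,e^{i\lambda(t-H(\ol v))}\,\wt f(\lambda,\ol m).
\]
Consequently
\begin{equation}\label{eq:rep}
e^{\rho(t)}\Psi_\sigma f(\ol na_t)=\sum_j\int_{\ol N}\chi_j(k(\ol v))\,e^{-\rho(H(\ol v))}\,V_{j,\ol v}(\ol n\,a_t\ol va_{-t},t)\,d\ol v ,
\end{equation}
where
\[
V_{j,\ol v}(\ol m,\cdot)=\sigma_{\ol m,\ol v^{-1}}(t,D)\big[U_j(\ol m,\cdot-H(\ol v))\big].
\]
Applying the Euclidean bound for each $\ol m$ gives
\[
\|V_{j,\ol v}\|_{L^2(\ol N\times\fa;E)}\le[\sigma]\,\|U_j\|_{L^2(\ol N\times\fa)} .
\]
For fixed $\ol v$, the map $(\ol n,t)\mapsto(\ol n\,a_t\ol va_{-t},t)$ preserves $d\ol n\,dt$, because $\ol N$ is unimodular. By \eqref{eq:NA}, \eqref{eq:rep} and Minkowski's inequality,
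\[
\|\Psi_\sigma f\|_{L^2(\X;E)}\le[\sigma]\sum_j\|U_j\|_{L^2(\ol N\times\fa)}\int_{\ol N}|\chi_j(k(\ol v))|\,e^{-\rho(H(\ol v))}\,d\ol v .
\]
The result follows from \eqref{eq:int} and \eqref{eq:U}.
\end{proof}

For the converse we send a wave packet far into a Weyl chamber, where $\Psi_\sigma$ acts on it as the Euclidean operator does.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}(2)}]
Let $\sigma(\ol na_t,\lambda)=\tau(t,\lambda)$, and assume that $\|\Psi_\sigma\|<\infty$. Fix an open Weyl chamber $\Gamma\subset\fa^*$, a function $\psi\in C_c(\Gamma)$, and $f\in C_c^\infty(\X)$. Let $m_L$ be the $W$-invariant function equal to $\psi(\lambda)e^{-iL\lambda(t_0)}$ on $\Gamma$, and put
\[
f_L(x)=(T_{m_L}f)(a_{Lt_0}x).
\]
Define $u$ on $\ol N\times\fa$ through its Fourier transform in $t$:
\begin{equation}\label{eq:u}
\widehat u(\ol n,\lambda)=\psi(\lambda)\,c(\lambda)\,|c(\lambda)|^{-2}\,\wt f(\lambda,\ol n).
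\end{equation}
By the Plancherel theorem and \eqref{eq:change}, $\|f_L\|_2=C\|u\|_{L^2(\ol N\times\fa)}$ for all $L$.

Use the coordinates $x=a_{-Lt_0}\ol na_{t+Lt_0}K$ on $\X$. In them, $\sigma(x,\lambda)=\tau(t,\lambda)$ and $dx=e^{2\rho(t+Lt_0)}\,d\ol n\,dt$. Multiplier operators commute with translations, so $\|\Psi_\sigma f_L\|=|W|\,\|\Theta_L\|_{L^2(\ol N\times\fa;E)}$, where
\[
\Theta_L(\ol n,t)=\int_\Gamma\tau(t,\lambda)\,\psi(\lambda)\,e^{-iL\lambda(t_0)}\,e^{\rho(t+Lt_0)}\,f*\phi_\lambda(\ol na_{t+Lt_0})\,|c(\lambda)|^{-2}\,d\lambda .
\]
Fix $(\ol n,t)$. By \eqref{eq:asymp}, uniformly for $\lambda$ in the support of $\psi$,
\[
e^{\rho(t+Lt_0)}f*\phi_\lambda(\ol na_{t+Lt_0})=\sum_{w\in W}c(w\lambda)\,e^{iw\lambda(t+Lt_0)}\,\wt f(w\lambda,\ol n)+o(1).
\]
If $w\ne e$, then $w^{-1}t_0\ne t_0$, and the contribution of $w$ to $\Theta_L$ tends to zero by the Riemann--Lebesgue lemma. Thus $\Theta_L(\ol n,t)\to\tau(t,D)[u(\ol n,\cdot)](t)$. Fatou's lemma gives
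\begin{equation}\label{eq:conv}
\int_{\ol N}\|\tau(t,D)[u(\ol n,\cdot)]\|^2_{L^2(\fa;E)}\,d\ol n\le C\|\Psi_\sigma\|^2\,\|u\|^2_{L^2(\ol N\times\fa)} .
\end{equation}

Now let $h\in L^2(\fa)$ have Fourier transform compactly supported in $\Gamma$. Choose $\psi=1$ on that support, and let $\theta\in L^2(\ol N)$ have norm one. The Helgason transform is onto, so $\theta(\ol n)\widehat h(\lambda)$ is an $L^2$ limit of functions \eqref{eq:u}. Their supports in $\lambda$ lie in one compact set. Along a subsequence they therefore converge in $L^1(d\lambda)$ for almost every $\ol n$. By \eqref{eq:conv} and Fatou's lemma,
\[
\|\tau(t,D)h\|_{L^2(\fa;E)}\le C\|\Psi_\sigma\|\,\|h\|_2 .
\]
Exhausting $\Gamma$ by compact sets and summing over the $|W|$ chambers extends this to every $h$ with $\widehat h\in L^1\cap L^2$.
\end{proof}

\section{\textbf{Analysis on the regular part of $\Psi_\sigma$}}\label{sec:high}

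We combine finite propagation speed with the familiar device of freezing $x$ by the Sobolev inequality, used for example in \cite{RT} on compact groups.

\begin{proposition}\label{prop:CV}
If a smooth scalar symbol satisfies \eqref{eq:CV} on all of $\X\times\fa^*$, then $\Psi_\sigma$ is bounded on $L^2(\X)$.
\end{proposition}

\begin{proof}
Identify $\fa^*$ with $\R^r$ and fix a chamber $\Gamma$. Choose a Schwartz function $\varphi\ge0$ such that $\varphi\ge1$ on $[0,1]^r$ and its Fourier transform is supported in the unit ball. For $\gamma\in\Z^r$ put
\[
\varphi_\gamma(\lambda)=\sum_{w\in W}\varphi(w\lambda-\gamma).
\]
By the Paley--Wiener theorem \cite[Chapter IV, Theorem 7.1]{H1}, the kernel of $T_{\varphi_\gamma}$ is supported in the unit ball of $\X$. Since $\sum_\gamma\varphi_\gamma^2$ is bounded, the Plancherel theorem gives
\begin{equation}\label{eq:orth}
\Big\|\sum_\gamma T_{\varphi_\gamma}h_\gamma\Big\|_2^2\le C\sum_\gamma\|h_\gamma\|_2^2 .
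\end{equation}

Let $\Gamma_\gamma=\Gamma\cap(\gamma+[0,1)^r)$. For $\nu\in\Z^r$, let $f_{\gamma,\nu}$ be the image of $f$ under the $W$-invariant multiplier which equals $\one_{\Gamma_\gamma}e^{i\nu\cdot\lambda}/\varphi_\gamma$ on $\Gamma$. Then $\sum_\gamma\|f_{\gamma,\nu}\|_2^2\le\|f\|_2^2$ for each $\nu$.

Let $m\in C^{r+1}$ be $W$-invariant. Multiplying by a cutoff and expanding in a Fourier series, we have
\[
m=\sum_\nu m_{\gamma,\nu}e^{i\nu\cdot\lambda}\ \text{ on }\Gamma_\gamma,\qquad|m_{\gamma,\nu}|\le C\|m\|_{C^{r+1}}(1+|\nu|)^{-r-1}.
\]
Hence $T_mf=\sum_\nu\sum_\gamma m_{\gamma,\nu}T_{\varphi_\gamma}f_{\gamma,\nu}$. Let $B\subset\X$ be a ball of radius $1$ and $B^*$ the concentric ball of radius $2$. On $B$ we may replace $f_{\gamma,\nu}$ by $\one_{B^*}f_{\gamma,\nu}$ in this sum. By \eqref{eq:orth} and Cauchy--Schwarz in $\nu$,
\begin{equation}\label{eq:loc}
\|T_mf\|^2_{L^2(B)}\le C\|m\|^2_{C^{r+1}}\sum_{\nu,\gamma}(1+|\nu|)^{-r-1}\|f_{\gamma,\nu}\|^2_{L^2(B^*)} .
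\end{equation}

For $x\in B$, the Sobolev inequality in the variable $y$ gives
\[
|\Psi_\sigma f(x)|^2\le\sup_{y\in B}|T_{\sigma(y,\cdot)}f(x)|^2\le C\sum_{j\le[d/2]+1}\int_B|T_{\nabla^j_y\sigma(y,\cdot)}f(x)|^2\,dy .
\]
Integrate over $x\in B$, and apply \eqref{eq:loc} to the components of $\nabla_y^j\sigma(y,\cdot)$ for each $y$. Then integrate over the center of $B$. We obtain
\[
\|\Psi_\sigma f\|_2^2\le C\sum_{\nu,\gamma}(1+|\nu|)^{-r-1}\|f_{\gamma,\nu}\|_2^2\le C\|f\|_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:zero}}]
Put $\sigma_0=\sigma\one_{\{|\lambda|\le R_0+1\}}$. Let $\eta$ be smooth and radial, equal to $1$ for $|\lambda|\le R_0+\frac12$ and to $0$ for $|\lambda|\ge R_0+1$. Then
\[
\Psi_\sigma=\Psi_{\sigma_0}T_\eta+\Psi_{(1-\eta)\sigma}.
\]
If $[\sigma_0]<\infty$, the first term is bounded by Theorem \ref{thm:main}(1). The second is bounded by Proposition \ref{prop:CV}. For horospherical $\sigma$, Theorem \ref{thm:main}(2) gives $[\sigma_0]\le[\sigma]\le C\|\Psi_\sigma\|$. The last assertion is Proposition \ref{prop:CV}.
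\end{proof}

\section{\textbf{$L^2$ boundedness of maximal operators}}\label{sec:max}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:max}}]
By monotone convergence we may assume that $\mathcal M$ is finite. Take $E=\ell^\infty(\mathcal M)$ and $\sigma(x,\lambda)=(m(\lambda))_{m\in\mathcal M}$. Then $[\sigma]=A_\fa$ and $\|\Psi_\sigma\|=A_\X$. Moreover $\Psi_\sigma=\Psi_\sigma T_{\one_{\{|\lambda|\le R_0\}}}$. Both inequalities now follow from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:var}}]
(1) The variation norm Carleson theorem \cite{OSTTW} states, in particular, that for $q>2$
\[
\Big\|\,\Big\|R\mapsto\int_{-\infty}^R\widehat u(\lambda)e^{i\lambda t}\,d\lambda\Big\|_{V^q}\Big\|_{L^2(\R,dt)}\le C_q\|u\|_{L^2(\R)} .
\]
As in \cite{Fe}, split $\fa^*$ into the cones over the facets of $Q$. On each cone, the condition $\lambda\in RQ$ reads $\lambda(t_1)\le R$ for a fixed $t_1\in\fa$. Applying the one dimensional inequality on lines parallel to $t_1$, we get the $V^q$ estimate for $\one_{RQ}(D)$ on $L^2(\fa)$.

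Now apply Theorem \ref{thm:main}(1) to the multiplier $(\one_{R_iQ})_{i\le n}$, where $R_1<\dots<R_n$ and $E=\C^n$ carries the $V^q$ norm. The constant does not depend on the $R_i$. Since $S_R^Qf(x)$ is continuous in $R$, monotone convergence finishes the proof.

(2) Take $Q=[-1,1]$, and choose $q>2$ with $1/p+1/q>1$. We may assume that $\wt f$ vanishes for $|\lambda|>R_0$, where $R_0$ bounds the support of $\sigma$. We have $\Psi_\sigma f(x)=\int_0^{R_0}\sigma(x,R)\,d_RS^Q_Rf(x)$. Young's inequality for Stieltjes integrals \cite{Yo} bounds this by $C\|\sigma(x,\cdot)\|_{V^p}\|R\mapsto S_R^Qf(x)\|_{V^q}$, so (1) applies.

For $p=2$, consider the horospherical symbol given by
\[
\tau(t,\lambda)=t^{-1/2}e^{-it|\lambda|}\qquad(t\ge1,\ 1\le|\lambda|\le2),
\]
and $\tau=0$ elsewhere. Its $V^2$ norm in $\lambda$ is bounded uniformly in $t$. If $\widehat u=\one_{[1,2]}$, then $\tau(t,D)u(t)$ is a nonzero multiple of $t^{-1/2}$ for $t\ge1$, so it is not in $L^2$. By Theorem \ref{thm:main}(2), $\Psi_\sigma$ is unbounded.
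\end{proof}

In the next proof, Step I is a transplantation in the spirit of \cite{KST}. Step III is the tree construction of Karagulyan \cite{Ka}, which was applied to parabolas in \cite{GRSY}.

\begin{proof}[\textbf{Proof of Proposition \ref{prop:loss}}]
Assume that the maximal operator is bounded. Identify $\fa^*$ with $\fa$. For $\xi\in\fp$ put $|\xi|_Q=\rho(\xi^+)$, where $\xi^+$ is the point of $\Ad(K)\xi$ in the closed positive chamber. Then $Q=\{\lambda\in\fa:|\lambda|_Q\le1\}$.

\smallskip
\textbf{Step I: Passage to $\fp$.}
For $F\in C_c^\infty(\fp)$ define $f_L(\exp(Z/L)K)=F(Z)$. As $L\to\infty$, the integral defining $\phi_\lambda$ and Stirling's formula give
\begin{gather*}
\phi_{L\lambda}\big(\exp(-Z/L)\exp(Y/L)\big)\to\int_Ke^{i\langle\Ad(k)\lambda,Y-Z\rangle}\,dk,\\
L^{r-d}|c(L\lambda)|^{-2}\to C\prod_{\alpha\in\Sigma_0^+}|\langle\lambda,\alpha\rangle|^{d_\alpha},
\end{gather*}
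boundedly on compact sets. The last product is the density for polar coordinates on $\fp$. Hence, with a constant $C'>0$,
\[
S^Q_{LR}f_L(\exp(Y/L)K)\to C'\,\one_{\{|\xi|_Q\le R\}}(D)F(Y)
\]
for all $Y$ and $R$. By Fatou's lemma, the operator $F\mapsto\max_R|\one_{\{|\xi|_Q\le R\}}(D)F|$ is bounded on $L^2(\fp)$, uniformly over finite sets of values of $R$.

\smallskip
\textbf{Step II: Passage to the torus.}
Fix a simple root $\alpha$. Since $r\ge2$, there is a nonzero $z\in\ker\alpha$ on which all other simple roots are positive. Scale it so that $\rho(z)=\rho(H_\alpha)$. The space $\fp\cap\fg^\alpha$ has dimension $d_\alpha+1\ge2$, so it contains orthonormal vectors $e_1,e_2$. For $\zeta\in\Z^2$ and $b>0$ put
\[
\xi(\zeta)=(b-\zeta_1)z+\zeta_1e_1+\zeta_2e_2,\qquad\kappa(\zeta)=|\zeta|-\zeta_1 .
\]
The group $K^\alpha$ fixes $z$ and is transitive on the spheres of $\fp\cap\fg^\alpha$. So for $\zeta$ in a given finite set and $b$ large,
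\[
\xi(\zeta)^+=(b-\zeta_1)z+|\zeta|H_\alpha,\qquad|\xi(\zeta)|_Q=\rho(H_\alpha)\,(b+\kappa(\zeta)).
\]
Let $h$ be a trigonometric polynomial on $\mathbb T^2$. Apply Step I to
\[
F(Y)=\beta(\epsilon Y)\sum_\zeta\widehat h(\zeta)e^{i\langle\xi(\zeta),Y\rangle},\qquad 0\neq\widehat\beta\in C_c^\infty(\fp),
\]
using values of $R$ different from the finitely many numbers $|\xi(\zeta)|_Q$. The map $\zeta\mapsto\xi(\zeta)$ is affine and injective on $\R^2$. Letting $\epsilon\to0$, we therefore obtain
\begin{equation}\label{eq:torus}
\Big\|\sup_R\Big|\sum_{\kappa(\zeta)\le R}\widehat h(\zeta)e^{i\zeta\cdot y}\Big|\Big\|_{L^2(\mathbb T^2)}\le C\|h\|_{L^2(\mathbb T^2)} ,
\end{equation}
where $\mathbb T^2$ has mass one.

\smallskip
\textbf{Step III: Failure of \eqref{eq:torus}.}
For $s>0$ and $\eta_j=([j^2/(2s)],j)$, we have $\kappa(\eta_j+\zeta)\to s$ as $j\to\infty$, for each fixed $\zeta$. Also $\int_\Omega(\cos\eta_j\cdot y)_+\,dy\to|\Omega|/\pi$ for each measurable $\Omega\subset\mathbb T^2$.

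Fix $n$. We attach sets $\Omega_J\subset\mathbb T^2$ to the dyadic intervals $J\subset(0,1]$ of generation at most $n$, starting with $\Omega_{(0,1]}=\mathbb T^2$. Suppose that $\Omega_J$ is given and that $J$ has generation less than $n$. Choose a trigonometric polynomial $h_J$ with $\|h_J-\one_{\Omega_J}\|_2\le2^{-n}$. Then choose $\eta_J\in\Z^2$ such that
\begin{itemize}
\item on the spectrum of $h_Je^{i\eta_J\cdot y}$, the function $\kappa$ differs from the center of $J$ by less than $2^{-n-1}$;
\item $\int_{\Omega_J}(\cos\eta_J\cdot y)_+\,dy\ge|\Omega_J|/4$.
\end{itemize}
Attach $\Omega_J\cap\{\cos\eta_J\cdot y>0\}$ to the right half of $J$, and the rest of $\Omega_J$ to the left half.

Let $h=\sum_Jh_Je^{i\eta_J\cdot y}$, summed over the generations less than $n$. The summands have disjoint spectra, and the sets of each generation partition $\mathbb T^2$. Hence $\|h\|_2^2\le2n+2$.

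For $y\in\Omega_I$ with $I$ of generation $n$, let $R(y)$ be the center of $I$. The partial sum at $R(y)$ consists of those summands for which the center of $J$ is less than $R(y)$. Replacing every $h_J$ by $\one_{\Omega_J}$ changes it by a function of $L^2$ norm at most $1$. After this replacement only intervals $J\supset I$ contribute, and such a $J$ is present exactly when $\cos\eta_J\cdot y>0$. The real part of the sum is then $\sum_J\one_{\Omega_J}(\cos\eta_J\cdot y)_+$, whose integral is at least $n/4$. So \eqref{eq:torus} gives $n/4-1\le C\sqrt{2n+2}$, which is false for large $n$.
\end{proof}

\section{\textbf{Appendix}}

A subset of $\R^n$ is \emph{semialgebraic} if it is a finite union of sets defined by finitely many polynomial equations and inequalities. A map into a finite dimensional real vector space is semialgebraic if its graph is. By the Tarski--Seidenberg theorem, these classes are stable under images, closures, compositions and algebraic operations.

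We realize $K/M$ as the $\Ad(K)$-orbit of a regular element of $\fa$, and $K/K_\alpha$ as the orbit of a generic element of $\ker\alpha$. The images of $K$, $M$, $A$, $N$ and $\ol N$ under $\Ad$ are semialgebraic matrix groups. Hence both orbits, the cells $C_w$, the projection $p_\alpha$ and the map $kM\mapsto\Ad(k)H_\alpha$ are semialgebraic.

\begin{theorem}[{\cite[Proposition 2.6.9 and Corollary 2.6.7]{BCR}}]\label{thm:sa}
Let $S$ be a compact semialgebraic set.
\begin{enumerate}
\item A continuous semialgebraic function on a closed semialgebraic subset of $S$ extends to a continuous semialgebraic function on $S$.
\item \textup{(\L ojasiewicz)} If $\chi$ and $\delta$ are continuous semialgebraic functions on $S$ and $\delta^{-1}(0)\subset\chi^{-1}(0)$, then $|\chi|\le C|\delta|^\epsilon$ for some $C,\epsilon>0$.
\end{enumerate}
\end{theorem}

For vector valued functions these statements are applied to each real coordinate.

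\section{\textbf{Open Problem}}

We have not determined the least exponent that can replace $s_0$ in Theorem \ref{thm:main}(1). Proposition \ref{prop:loss} excludes the value $0$ when $r\ge2$. When $r=1$, the value $0$ would imply the $L^2$ bound for the spherical Carleson operator on $\R^d$, by Step I in the proof of that proposition.

\end{document}
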